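# The Catalan and Hurwitz Schrödinger equations from one lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mulase and Sułkowski proved that the partition function of the generalized Catalan numbers satisfies a Schrödinger equation, and that the partition function of the single Hurwitz numbers satisfies a heat equation and a differential-difference equation. We derive all three from one observation: if $Z$ is either partition function and $\hat y$ is its quantized fibre coordinate, then $Z^{-1}\hat y^kZ$ counts graphs with $k$ legs. The first two equations then say that cutting an edge leaves two legs. The third says that deleting a vertex leaves any number of legs. No family of graphs has to be enumerated, and $Z$ is never computed.

## 1. The theorem

Let $g\ge0$ and $n\ge 1$. Let $\mu=(\mu_1,\dots,\mu_n)$ be a tuple of positive integers with sum $|\mu|$.

A *map* is a cell decomposition of a closed connected oriented surface. Let $D_{g,n}(\mu)$ be the sum of $1/|\mathrm{Aut}|$ over maps of genus $g$ with $n$ labelled vertices of degrees $\mu_1,\dots,\mu_n$.

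Fix $r=2g-2+n+|\mu|$ points of $\mathbb C$. Consider connected genus $g$ covers of $\mathbb P^1$ that have $n$ labelled poles of orders $\mu_1,\dots,\mu_n$, are simply branched over the $r$ points, and are unbranched over the rest of $\mathbb C$. Let $r!\,H_{g,n}(\mu)$ be the sum of $1/|\mathrm{Aut}|$ over these covers.

The free energies of [MS] are

$$F^C_{g,n}=\sum_\mu D_{g,n}(\mu)\prod_i x_i^{-\mu_i}-\delta_{g,0}\delta_{n,1}\log x_1,\qquad F^H_{g,n}=\sum_\mu H_{g,n}(\mu)\prod_i x_i^{\mu_i}.$$

The logarithm is the normalization of $F^C_{0,1}$ adopted in [MS, §4]. In either case put

$$F=\sum_{g\ge0,\;n\ge1}\frac{\hbar^{2g-2+n}}{n!}\,F_{g,n}(x,\dots,x),\qquad Z=e^F.$$

**Theorem** ([MS, Theorems 1.1 and 1.3]).

**(a)** *The Catalan partition function satisfies*

$$\Big(\hbar^2\frac{d^2}{dx^2}+\hbar x\frac{d}{dx}+1\Big)Z^C=0.\tag{1}$$

*With $y=\hbar\, d/dx$, the characteristic variety is the curve $x=z+1/z$, $y=-z$.*

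**(b)** *With $x=e^{-w}$, the Hurwitz partition function satisfies*

$$\Big(\frac\hbar2\,\partial_w^2+\Big(1+\frac\hbar2\Big)\partial_w-\hbar\,\partial_\hbar\Big)Z^H=0,\tag{2}$$

$$\big(\hbar\,\partial_w+e^{-w}e^{-\hbar\partial_w}\big)Z^H=0.\tag{3}$$

*As $\hbar\to0$, each equation recovers the Lambert curve $x=ze^{-z}$, where $z=-\partial_wF^H_{0,1}$. The total symbol of (3), with $z=-\hbar\partial_w$, defines the same curve.*

Both $x^{1/\hbar}Z^C$ and $Z^H$ are power series over $\mathbb Q((\hbar))$, in $1/x$ and $x$ respectively. We prove the equations as formal identities in §3. In §4 we check that they also hold, order by order in $\hbar$, as identities of analytic functions.

## 2. Earlier proofs and what is new

Mulase and Sułkowski obtain (1) and (2) by specializing multivariable differential recursions for the $F_{g,n}$. They obtain (3), which is due to Zhou [Zh], from a Schur function expansion. Quantum curves of this kind also follow from matrix models [DOPS], from general results on topological recursion [BE, HS], and from hypergeometric tau functions [ACEH].

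The simplest proofs I know follow Do and Manescu [DM]. They pass to disconnected maps by the exponential formula, expand (1) into a coefficient identity involving Stirling numbers, and prove that identity by removing an edge. They also obtain $Z^C$ in closed form; see also Norbury [No]. The closed-form method is applied to Hurwitz problems in [DDM, DK]. In its shortest form it has four steps:

1. Rewrite $F$ as a count of connected objects with no condition on $g$, $n$ or $\mu$.
2. Apply the exponential formula.
3. Enumerate the disconnected objects, separately for each model. One counts involutions and permutations by cycles for $Z^C$, and tuples of transpositions for $Z^H$.
4. Check each operator against the resulting series.

**What is new** is the proof in §3. It keeps step 1 and replaces steps 2–4 by one lemma, common to both models, and two reversible moves. The lemma is the product rule read on graphs. The proof uses no exponential formula, explicit enumeration, closed formula or comparison of coefficients. It produces the three operators, so they need not be known in advance. It also shows that (1) and (2), which have different derivations in [MS], express the same bijection.

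**Sources of the ideas.** The individual moves are classical.

- Removing a root edge goes back to Tutte [Tu] and Walsh–Lehman [WL]. Arquès and Béraud [AB] used it to obtain a Riccati equation for rooted maps. Our (6), expanded using (5), is their equation after a change of variables, and I claim no novelty for it as a fact about rooted maps. Links between rooted maps, Feynman diagrams and this spectral curve are studied in [GLS].
- That differentiation adds a leg is a standard rule for Feynman diagrams. Wang and Zhou [WZ] use operators of this kind on stable graphs.
- Drawing transpositions as edges goes back to Dénes [Dé]. Deleting the root is the usual proof of $z=xe^z$ for rooted trees.
- The authors of [ACEH, §6.1] remark that their quantum curve can also be proved by removing edges from constellations.

From the literature we use only the following textbook dictionaries [LZ, Chapter 1], together with the Euler and Riemann–Hurwitz formulas. Both dictionaries preserve automorphism groups.

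**(M)** Maps with at least one edge correspond to connected *ribbon graphs* with at least one edge. A ribbon graph is a graph with a cyclic order on the half-edges at each vertex. Duality of maps exchanges vertices and faces.

**(R)** (Riemann's existence theorem.) Consider connected covers of $\mathbb P^1$ that are simply branched over $r$ given points of $\mathbb C$, unbranched over the rest of $\mathbb C$, and arbitrary over $\infty$. They correspond to nonempty finite sets equipped with a sequence of $r$ transpositions generating a transitive group.

## 3. The proof

### 3.1. Conventions

A *graph* has finitely many vertices and finitely many half-edges, each attached to a vertex. Some half-edges, called *legs*, are unpaired and numbered $1,\dots,k$. The others are paired into edges, and multiple edges are allowed. Isomorphisms are bijections of vertices and half-edges that preserve all structure, including the numbers on the legs. Write $V$ and $E$ for the numbers of vertices and edges.

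We treat the two cases together.

| | Catalan case | Hurwitz case |
|---|---|---|
| graphs | ribbon graphs (legs take part in the cyclic orders) | graphs without loops |
| size $s$ | number of half-edges, $2E+k$ | number of vertices, $V$ |
| weight | $\hbar^{E+k-V}x^{-s}$ | $\hbar^{E+k-V}x^{s}$ |
| operator $\hat y$ | $-\hbar\,\partial_x$ | $\hbar x\,\partial_x=-\hbar\,\partial_w$ |

There is one exception. In the Catalan case the *bare vertex*, which has no half-edges, has weight $-\hbar^{-1}\log x$.

To *count* a family means to sum $\text{weight}/|\mathrm{Aut}|$ over its isomorphism classes. By the orbit–stabilizer theorem, if an object can be marked or labelled in $N$ ways, then its marked versions together contribute $N$ times as much as the object itself. All correspondences below respect isomorphisms in both directions, so they preserve automorphism groups.

### 3.2. $F$ counts the connected graphs without legs

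*Catalan case.* Replace each map by its dual, which has $n$ labelled faces. Then $|\mu|=2E$, and Euler's formula gives $2g-2+n=E-V$. The factor $1/n!$ removes the face labels. By (M), the sum over all $g,n,\mu$ counts all connected ribbon graphs with $E\ge1$. The logarithm supplies the bare vertex.

*Hurwitz case.* Apply (R). Take the sheets as vertices, and draw the $i$-th transposition as an edge labelled $i$. This identifies covers with connected loopless graphs whose edges are labelled. Here $V=|\mu|$ and $E=r$, so again $2g-2+n=E-V$. The factor $1/n!$ removes the pole labels, and the factor $1/r!$ removes the edge labels.

### 3.3. The lemma

Let $\mathcal G_k$ be the family of graphs with $k$ legs in which every component contains a leg, and let $P_k$ be its count. The family $\mathcal G_0$ contains only the empty graph, so $P_0=1$.

**Lemma.** *In both cases, for all $k\ge 0$,*

$$\hat y^{\,k}Z=P_k\,Z.\tag{4}$$

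*Proof.* A graph of size $s$ has $s$ *places* for a new leg: just after any half-edge in the Catalan case, and at any vertex in the Hurwitz case. By the table, $\hat y$ sends the weight of a graph to the total weight of the $s$ graphs so obtained. The Catalan bare vertex obeys the same rule, since it has one place and $\hat y(-\hbar^{-1}\log x)=x^{-1}$. Thus $\hat y$ adds a leg. In particular $P_1=\hat yF$.

Now take a graph in $\mathcal G_{k+1}$. If leg $k+1$ is the only leg in its component, the graph is the disjoint union of an arbitrary member of $\mathcal G_1$ and an arbitrary member of $\mathcal G_k$. Weights and orders of automorphism groups multiply under this union. Otherwise, the graph is an arbitrary member of $\mathcal G_k$ with a leg added at an arbitrary place. Hence

$$P_{k+1}=P_1P_k+\hat yP_k.\tag{5}$$

Since $\hat yZ=(\hat yF)Z=P_1Z$, the product rule turns (5) into $P_{k+1}Z=\hat y(P_kZ)$. Induction gives (4). ∎

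### 3.4. Cutting an edge gives (1) and (2)

Take a connected graph without legs, and mark one of its $2E$ half-edges. Cut the edge containing it, making the marked half leg 1 and the other half leg 2. The result lies in $\mathcal G_2$, and the weight is multiplied by $\hbar$. Joining the two legs undoes the cut.

*Catalan case.* Every member of $\mathcal G_2$ arises in this way. The operator $-x\partial_x$ multiplies the weight of a legless graph with $E\geq1$ by $2E$. Therefore

$$P_2=-\hbar x\,\partial_x\big(F+\hbar^{-1}\log x\big)=xP_1-1.\tag{6}$$

By the lemma, $(\hat y^2-x\hat y+1)Z^C=0$. This is (1).

*Hurwitz case.* Loops are forbidden, so we miss exactly the members of $\mathcal G_2$ whose two legs are at the same vertex. These are the members of $\mathcal G_1$ with the leg doubled, and their count is $\hbar P_1$. The operator $\hbar\partial_\hbar+x\partial_x$ multiplies the weight $\hbar^{E-V}x^V$ by $E$. Therefore

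$$P_2-\hbar P_1=2\hbar(\hbar\partial_\hbar+x\partial_x)F=2\hbar^2\partial_\hbar F+2P_1.\tag{7}$$

By the lemma, $\big(\hat y^2-(2+\hbar)\hat y-2\hbar^2\partial_\hbar\big)Z^H=0$. Dividing by $2\hbar$ gives (2).

### 3.5. Deleting a vertex gives (3)

In the Hurwitz case, connected legless graphs with a marked vertex are counted by $x\partial_xF=P_1/\hbar$. If the marked vertex has degree $k$, number its edges in one of $k!$ ways. Delete the vertex and its half-edges. As there are no loops, the other halves of its $k$ edges remain, and they become legs $1,\dots,k$.

The result lies in $\mathcal G_k$, and the weight is divided by $x/\hbar$. Conversely, joining the legs of any member of $\mathcal G_k$ to a new vertex undoes the deletion. Therefore

$$P_1=x\sum_{k\ge0}\frac{P_k}{k!}.\tag{8}$$

The sum converges coefficientwise, because the coefficient of $x^V$ in $P_k$ is $O(\hbar^{k-V})$. By the lemma, $(\hat y-xe^{\hat y})Z^H=0$. This is (3).

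### 3.6. The spectral curves

The symbol of (1) is $y^2+xy+1$. It vanishes exactly when $y=-z$ and $x=z+1/z$ for some $z\neq0$. The symbol of (3) is $-z+xe^z$, which vanishes exactly when $x=ze^{-z}$.

For the limit $\hbar\to0$, put $z=P_1|_{\hbar=0}$. This is $-\partial_xF_{0,1}$ in the Catalan case and $-\partial_wF_{0,1}$ in the Hurwitz case. Since $\hat y$ carries a factor $\hbar$, equation (5) gives $P_k=z^k+O(\hbar)$. So (6), (8) and (7) become, at $\hbar=0$,

$$z^2=xz-1,\qquad z=xe^z,\qquad z^2=2z-2F^H_{0,1}.$$

The first two are the required curves. Applying $x\partial_x$ to the third gives $(1-z)\,xz'=z$, which says that $ze^{-z}/x$ is constant. There is only one loopless graph with one vertex and no legs, so $z=x+O(x^2)$ and the constant is $1$.

This proves the theorem. ∎

## 4. Two complements

**Convergence.** Write $F=\sum_{m\ge0}\hbar^{m-1}S_m$. By §3.2, every graph contributing to $S_m$ consists of a spanning tree and $m$ further edges.

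In the Catalan case, there are at most $4^E$ plane trees with $E-m$ edges, and at most $2E$ places for each further half-edge. So for $E\ge1$ the coefficient of $x^{-2E}$ in $S_m$ is at most $4^E(2E)^{2m}$.

In the Hurwitz case, there are at most $V^V$ trees on $V$ numbered vertices, and at most $V^2$ choices for each further edge. So the coefficient of $x^V$ in $S_m$ is at most $V^{V+2m}/V!\le e^VV^{2m}$.

The series therefore converge for $|x|>2$ and $|x|<1/e$ respectively. By positivity, so do the series defining each $F_{g,n}$.

Now divide (1)–(3) by $Z$, using $Z^{-1}e^{-\hbar\partial_w}Z=\exp\big(F(w-\hbar)-F(w)\big)$ in (3). Each power of $\hbar$ then involves only finitely many of the $S_m$ and their derivatives. So the equations hold, order by order in $\hbar$, as identities of analytic functions. They persist under analytic continuation and under the changes of variable from $x$ to the coordinates $z$ and $t$ used in [MS].

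**Hypermaps.** The same proof gives the general theorem of [DM]. In the Catalan case, replace edges by cyclically ordered $a$-tuples of half-edges, each contributing $\hbar^{a-1}$ to the weight. The size is still the number of half-edges, and the count of connected legless objects is the series $\log Z^{[a]}$ of [DM]. The lemma is unchanged. Cutting the $a$-tuple that contains a marked half-edge leaves $a$ legs, numbered cyclically from the mark, and multiplies the weight by $\hbar$. So $P_a=xP_1-1$, that is, $(\hat y^a-x\hat y+1)Z^{[a]}=0$. This is [DM, Theorem 1].
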